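\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\hword}{\HH_{\rm word}}
\newcommand{\hkword}{\HH_{k\text{\rm -word}}}
\newcommand{\hcomp}{\HH_{\rm comp}}
\newcommand{\hloc}{\HH_{\rm loc}}
\newcommand{\ed}{{\rm ed}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\w}{{\bf w}}
\newcommand{\one}{{\bf 1}}
\newcommand{\M}{{\bf M}}
\newcommand{\A}{{\bf A}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\kpath}[1]{\widetilde{P}_{#1}}

\title[Short proofs of three edit distance functions]{Short proofs for the edit distance of word-representable and comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

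\begin{document}

\begin{abstract}
Kitaev and Martin recently found the edit distance functions of word-representable graphs, $k$-word-representable graphs and comparability graphs. We give short proofs of all three theorems, including the stability statements. One auxiliary graph shows that the gray edges of the relevant colored regularity graphs lie on a path, after deleting a vertex in the word-representable case. The word-representable case then reduces to an eigenvalue bound at density $3/4$, and the comparability case to the discrete Wirtinger inequality. The argument also confirms a conjecture of Kitaev and Martin on $p$-core colored regularity graphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Word representation of graphs}
A word over $V(G)$ that uses every letter \emph{represents} the graph $G$ if the pairs of letters that alternate in it are exactly the edges of $G$. We write $\hword$ for the class of graphs that have such a word, and $\hkword$ for the class of those that have one in which each letter occurs exactly $k$ times. These notions come from Kitaev and Pyatkin~\cite{KP}.

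\subsection{Comparability graphs}
Joining the comparable pairs of a finite poset produces a \emph{comparability graph}. Let $\hcomp$ be the class of these graphs, and let $\hloc$ be the class of graphs in which the neighborhood of every vertex induces a comparability graph. All four classes are \emph{hereditary}, meaning that they are closed under isomorphism and under taking induced subgraphs. In particular, $\hcomp\subseteq\hloc$.

\subsection{The edit distance in graphs}
Let $\HH$ be a hereditary property and let $G$ be a graph on $n\geq2$ vertices, of density $d(G)=|E(G)|/\binom n2$. We denote by $\dist(G,\HH)$ the least number of edge additions and deletions that turn $G$ into a member of $\HH$, divided by $\binom n2$. Its maximum over all $n$-vertex graphs is $\dist(n,\HH)$. Early work on these quantities is in~\cite{AS,AKM,MT}.

\begin{definition}[Balogh--Martin~\cite{BM}]
For $p\in[0,1]$, the \emph{edit distance function} of $\HH$ takes the value
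$$\ed_{\HH}(p)=\lim_{n\to\infty}\max\bigl\{\dist(G,\HH):|V(G)|=n,\ |E(G)|=\bigl\lfloor p\tbinom n2\bigr\rfloor\bigr\}.$$
\end{definition}

After Hefty, Horn, Muir, and Owens~\cite{HHMO} showed that $\dist(n,\hword)$ stays bounded away from zero, Kitaev and Martin~\cite{KM} proved the three theorems below.

\begin{theorem}[Kitaev--Martin~\cite{KM}]\label{thm:word}
We have $\ed_{\hword}(p)=\min\{p/3,1-p\}$ on $[0,1]$, and $\dist(n,\hword)=\frac14-o(1)$. Every graph $G$ with $\dist(G,\hword)\geq\frac14-\epsilon$ has $\frac34-3\epsilon\leq d(G)\leq\frac34+\epsilon$.
\end{theorem}

\begin{theorem}[Kitaev--Martin~\cite{KM}]\label{thm:kword}
For each $k\geq2$, we have $\ed_{\hkword}(p)=\min\{p,1-p\}$ on $[0,1]$, and $\dist(n,\hkword)=\frac12-o(1)$. Every graph $G$ with $\dist(G,\hkword)\geq\frac12-\epsilon$ has $|d(G)-\frac12|\leq\epsilon$.
\end{theorem}

The third theorem needs some notation.

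\begin{definition}\label{def:pk}
For $k\geq2$, define $p_k$ by $\frac{2p_k-1}{1-p_k}=2\cos\frac{2\pi}{k+1}$, and put
$$g_k(p)=\min\Bigl\{p\sum_{a=1}^kx_a^2+2(1-p)\sum_{b\geq a+2}x_ax_b\ :\ x_1,\ldots,x_k\geq0,\ \sum_{a=1}^kx_a=1\Bigr\}.$$
\end{definition}

The numbers $p_2=0$, $p_3=\frac12$, $p_4=\frac{\sqrt5-1}{2}$, $p_5=\frac23$, $p_6=0.692\ldots$, and so on, form an increasing sequence with limit $\frac34$.

\begin{theorem}[Kitaev--Martin~\cite{KM}]\label{thm:comp}
On $[0,1]$ we have
$$\ed_{\hcomp}(p)=\min\{1-p,\,g_2(p),\,g_3(p),\ldots\}.$$
The minimum is $1-p$ if $p\geq\frac34$. If $p\in(p_k,p_{k+1}]$, it is
\begin{equation}\label{eq:gk}
g_k(p)=1-p-\frac{3-4p}{k+1-\cot\frac{\theta}{2}\,\tan\frac{(k+1)\theta}{2}},\qquad\text{where }\theta=\arccos\frac{2p-1}{2(1-p)}.
\end{equation}
For $k=2,3,4,5$, this equals, respectively,
\begin{equation}\label{eq:rational}
\frac p2,\qquad\frac{p}{1+2p},\qquad\frac{-1+3p-p^2}{6p-2},\qquad\frac{-2+4p-p^3}{-4+6p+3p^2}.
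\end{equation}
The function $\ed_{\hcomp}$ is largest at $p=\frac23$, and $\dist(n,\hcomp)=\frac5{18}-o(1)$. If $0<\epsilon<0.001$, then every graph $G$ with $\dist(G,\hcomp)\geq\frac5{18}-\epsilon$ has $\frac23-\sqrt{2\epsilon}<d(G)<\frac23+12\epsilon$.
\end{theorem}

In~\cite{KM} the expressions \eqref{eq:rational} are written inside the minimum. They should be read there as the functions $g_k$, since the third expression is negative at $p=0.35$. Also, the leading term $\frac5{18}\binom n2\sim\frac{5}{36}n^2$ is misprinted as $5n^2/32$ in the abstract of~\cite{KM}.

Like the original proofs, ours start from the general formula of Balogh and Martin (Theorem~\ref{thm:BM}). The only other results we import are two basic facts on word-representable graphs (Theorems~\ref{thm:HKP} and~\ref{thm:KP}). There are three main simplifications.
\begin{itemize}
\item A direct argument about one auxiliary graph (Lemma~\ref{lem:forest}) replaces the use of Gallai's forbidden subgraphs~\cite{Gal}.
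\item For Theorem~\ref{thm:word}, an eigenvalue bound at the single density $3/4$ replaces the five-case analysis in~\cite{KM} and its subcases.
\item For Theorem~\ref{thm:comp}, the quadratic program for $g_k$ turns out to be convex when $p>p_k$, so it is enough to exhibit one critical point. This replaces an induction on $k$ and the trigonometric comparison of consecutive functions $g_k$.
\end{itemize}
We also avoid the classification of $p$-core colored regularity graphs~\cite{MT}, the component formula of~\cite{Mar}, and the representation number of crown graphs~\cite{GKP}. The optimal editing schemes are those of~\cite{KM}, and other borrowed ideas are credited where they are used.

\section{Techniques for computing the edit distance function}

We use the terminology of Alon and Stav~\cite{AS} and of Balogh and Martin~\cite{BM}.

\begin{definition}
A \emph{colored regularity graph} (CRG) $K$ is a complete graph in which each vertex is white or black and each edge is white, black or gray. A map $V(F)\to V(K)$ sends each pair of vertices of a graph $F$ to a vertex or to an edge of $K$. We write $F\mapsto K$ if some such map sends no edge of $F$ to anything white and no nonedge of $F$ to anything black. The family $\KK(\HH)$ consists of the CRGs $K$ such that every $F$ with $F\mapsto K$ belongs to $\HH$.
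\end{definition}

\begin{definition}
The symmetric matrix $\M_K(p)$ is indexed by $V(K)$. Its $uv$ entry is $p$, $1-p$ or $0$ according as the edge $uv$ (the vertex $u$, if $u=v$) is white, black or gray. A \emph{weight vector} is a nonnegative vector with sum $1$. We let $g_K(p)$ be the minimum of $\x^T\M_K(p)\x$ over all weight vectors $\x$, and call the minimizers \emph{optimal}.
\end{definition}

\begin{theorem}[Balogh--Martin~{\cite[Theorem 11]{BM}}]\label{thm:BM}
Let $\HH$ be a hereditary property that contains all complete graphs and all empty graphs. Then $\ed_{\HH}$ is well defined and concave on $[0,1]$, and
$$\ed_{\HH}(p)=\inf\{g_K(p):K\in\KK(\HH)\}.$$
Moreover, $\dist(n,\HH)\to\max_p\ed_{\HH}(p)$ as $n\to\infty$.
\end{theorem}

The upper bound holds for each graph separately, as in~\cite{BM}:
\begin{equation}\label{eq:each}
\dist(G,\HH)\leq\ed_{\HH}(d(G)).
\end{equation}
Indeed, take $K\in\KK(\HH)$ and send the vertices of $G$ to $V(K)$ independently at random, according to a weight vector $\x$. Delete the edges sent to something white and add the nonedges sent to something black. The result is in $\HH$, and the expected proportion of pairs changed is $\x^T\M_K(d(G))\x$.

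A \emph{sub-CRG} of $K$ is obtained by deleting vertices, and $K$ is \emph{$p$-core} if $g_{K'}(p)>g_K(p)$ for all proper sub-CRGs $K'$. Equivalently, no optimal vector has a zero entry. Every CRG has a $p$-core sub-CRG with the same value of $g_K(p)$, and $\KK(\HH)$ is closed under taking sub-CRGs. So the infimum in Theorem~\ref{thm:BM} may be taken over $p$-core CRGs.

We will use the following identity several times. If $\x$ is a weight vector and $\M$ is a symmetric matrix with $\M\x=g\one$, then
\begin{equation}\label{eq:shift}
(\x+\w)^T\M(\x+\w)=g+\w^T\M\w\qquad\text{whenever }\one^T\w=0.
\end{equation}
The next lemma is a standard weight-shifting argument in the style of Motzkin and Straus~\cite{MS}. Both parts can be found in Martin and Riasanovsky~\cite{MR}.

\begin{lemma}\label{lem:core}
Let $K$ be $p$-core, let $\M=\M_K(p)$, and let $\x$ be optimal. Then
\begin{enumerate}[(a)]
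\item $\M\x=g_K(p)\one$, and
\item $\w^T\M\w>0$ for every nonzero $\w$ with $\one^T\w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All entries of $\x$ are positive, so $\M\x$ is a constant vector by Lagrange multipliers. The constant is $\x^T\M\x=g_K(p)$. For (b), choose $t>0$ so that $\x+t\w$ is a weight vector with a zero entry. This vector is not optimal, so \eqref{eq:shift} gives $t^2\w^T\M\w>0$.
\end{proof}

For a graph $\Gamma$, let $\tG$ be the CRG on $V(\Gamma)$ whose vertices are all white, and whose edges are gray if they belong to $\Gamma$ and black otherwise. If $\A$ is the adjacency matrix of $\Gamma$ and ${\bf J}$ is the all-ones matrix, then
\begin{equation}\label{eq:matrix}
\M_{\tG}(p)=(1-p)({\bf J}-\A)+(2p-1){\bf I}.
\end{equation}
Only CRGs of this form need to be studied. The two seven-vertex graphs used to show this are the graphs $F_1$ and $F_2$ of~\cite{KM}.

\begin{lemma}\label{lem:reduce}
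If $K\in\KK(\hloc)$ is $p$-core, then $g_K(p)\geq\min\{p,1-p\}$ or $K=\tG$ for some graph $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $K$ has a black vertex $u$, and that some edge $uv$ is gray. Form a graph $F$ from a clique $\{a_0,a_1,a_2,a_3\}$ and a set $\{b_1,b_2,b_3\}$ by joining each $b_i$ to $a_0$ and $a_i$. Make the second set a clique if $v$ is black, and an independent set if $v$ is white. Then $F\mapsto K$, so the neighborhood $F-a_0$ of $a_0$ is the comparability graph of a poset. By symmetry, assume that $a_1<a_2<a_3$. As $b_2$ is comparable to $a_2$, it is comparable to $a_1$ or to $a_3$, a contradiction. Hence every entry in row $u$ of $\M_K(p)$ is $p$ or $1-p$, and Lemma~\ref{lem:core}(a) gives $g_K(p)\geq\min\{p,1-p\}$.

Now suppose that all vertices are white. If an edge $uv$ were white, then $\w={\bf e}_u-{\bf e}_v$ would satisfy $\w^T\M_K(p)\w=0$, contrary to Lemma~\ref{lem:core}(b). So $K$ has the form $\tG$.
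\end{proof}

A \emph{linear forest} is a disjoint union of paths. The proof of the next lemma rests on the familiar forcing rule for transitive orientations~\cite{Gal}.

\begin{lemma}\label{lem:forest}
Let $\Gamma$ be a graph.
\begin{enumerate}[(a)]
\item If $\tG\in\KK(\hcomp)$, then $\Gamma$ is a linear forest.
\item If $\tG\in\KK(\hloc)$, then $\Gamma-z$ is a linear forest for every vertex $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the complete multipartite graph with a part $\{v,v'\}$ for each $v\in V(\Gamma)$, and delete the edge $u'v'$ for each $uv\in E(\Gamma)$. Call the result $F(\Gamma)$. Sending $v$ and $v'$ to $v$ shows that $F(\Gamma)\mapsto\tG$.

Suppose that $F(\Gamma)$ is the comparability graph of a poset. The unprimed vertices form a chain. Let $u<w<v$ in this chain. Since $u'$ is comparable to $w$ but not to $u$, we have $u'<w$. Likewise $w<v'$. Thus $u'<v'$, which means that $uv\notin E(\Gamma)$. So every edge of $\Gamma$ joins two consecutive elements of the chain, and $\Gamma$ is a linear forest. This proves (a).

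For (b), add to $F(\Gamma-z)$ a vertex adjacent to all the others. The new graph maps to $\tG$, with the new vertex sent to $z$. Hence $F(\Gamma-z)$ is a comparability graph, and the previous paragraph applies to $\Gamma-z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:word}}

We need two published facts.

\begin{theorem}[Halld\'orsson--Kitaev--Pyatkin~\cite{HKP}]\label{thm:HKP}
Every $3$-colorable graph belongs to $\hword$.
\end{theorem}

\begin{theorem}[Kitaev--Pyatkin~\cite{KP}]\label{thm:KP}
$\hword\subseteq\hloc$.
\end{theorem}

By Theorem~\ref{thm:HKP}, the CRG with three white vertices and three gray edges lies in $\KK(\hword)$. So does a single black vertex, because a permutation represents a complete graph. Uniform weights on these two CRGs give $\ed_{\hword}(p)\leq\min\{p/3,1-p\}$. The lower bound comes from the following proposition.

\begin{proposition}\label{prop:loc}
Every $K\in\KK(\hloc)$ satisfies $g_K(p)\geq\min\{p/3,1-p\}$ for all $p\in[0,1]$.
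\end{proposition}

\begin{proof}
Entry by entry, $\M_K(p)\geq4\min\{p/3,1-p\}\,\M_K(3/4)$. So it suffices to show that $g_K(3/4)\geq1/4$. We may assume that $K$ is $\frac34$-core and, by Lemma~\ref{lem:reduce}, that $K=\tG$. By \eqref{eq:matrix}, every weight vector $\x$ satisfies
$$4\,\x^T\M_K(3/4)\x=1+\x^T(2{\bf I}-\A)\x.$$
It remains to see that no eigenvalue of $\A$ exceeds $2$. This is clear if $\Gamma$ has maximum degree at most $2$. Suppose instead that some vertex has three neighbors. By Lemma~\ref{lem:forest}(b), there is no fifth vertex, and no two of the three neighbors are adjacent. Thus $\Gamma=K_{1,3}$, whose largest eigenvalue is $\sqrt3$.
\end{proof}

Together with Theorems~\ref{thm:BM} and~\ref{thm:KP}, this gives $\ed_{\hword}(p)=\min\{p/3,1-p\}$ and $\dist(n,\hword)\to\frac14$. The bounds on $d(G)$ follow from \eqref{eq:each}.\qed

\section{Proof of Theorem~\ref{thm:kword}}

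For $k\geq2$, the words $1^k2^k\cdots n^k$ and $(12\cdots n)^k$ represent the empty graph and the complete graph. Hence a single vertex of either color lies in $\KK(\hkword)$, and $\ed_{\hkword}(p)\leq\min\{p,1-p\}$.

For the lower bound we count. If a CRG $K$ has a gray edge, then at least $2^{n^2}$ graphs on $\{1,\ldots,2n\}$ map to $K$: send $n$ vertices to each end of that edge, and choose the edges between the two halves freely. At most $(2n)^{2kn}$ graphs on this set belong to $\hkword$, and this is less than $2^{n^2}$ for large $n$. So no $K\in\KK(\hkword)$ has a gray edge. All entries of $\M_K(p)$ are then at least $\min\{p,1-p\}$, and so is $g_K(p)$. Theorem~\ref{thm:BM} and \eqref{eq:each} complete the proof.\qed

\section{Proof of Theorem~\ref{thm:comp}}

Let $P_m$ be the path with vertices $1,\ldots,m$ in this order. The function $g_m$ of Definition~\ref{def:pk} is $g_{\kpath{m}}$. Listing the vertices of a linear forest path by path and comparing matrix entries, we see that
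\begin{equation}\label{eq:mono}
g_{\tG}(p)\geq g_m(p)\qquad\text{if $\Gamma$ is a linear forest with at most $m$ vertices.}
\end{equation}

\begin{lemma}\label{lem:inf}
For all $p\in[0,1]$, we have $\ed_{\hcomp}(p)=\inf\{1-p,g_2(p),g_3(p),\ldots\}$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ witnesses $F\mapsto\kpath{m}$. Put $u<v$ if $uv\in E(F)$ and $\varphi(u)<\varphi(v)$. This orients every edge of $F$. If $u<w<v$, then $\varphi(v)\geq\varphi(u)+2$, so the edge $\varphi(u)\varphi(v)$ is black and $u<v$. Hence $\kpath{m}\in\KK(\hcomp)$. A single black vertex is also in $\KK(\hcomp)$, and the upper bound follows.

Conversely, let $K\in\KK(\hcomp)$ be $p$-core. By Lemmas~\ref{lem:reduce} and~\ref{lem:forest}(a), either $g_K(p)\geq\min\{p,1-p\}\geq\min\{g_2(p),1-p\}$, or $K=\tG$ for a linear forest $\Gamma$. In the second case \eqref{eq:mono} applies.
\end{proof}

For $p\geq\frac34$, Proposition~\ref{prop:loc} gives $g_m(p)\geq1-p$ for all $m$, so the infimum is $1-p$. For $p=0$ it is $g_2(0)=0$. It remains to treat the intervals $(p_k,p_{k+1}]$.

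Put $\rho=\frac{2p-1}{1-p}$, which increases with $p$, and let $\M_m=\M_{\kpath{m}}(p)$. For $\y\in\mathbb R^m$, with the convention $y_0=y_{m+1}=0$, equation \eqref{eq:matrix} reads
\begin{equation}\label{eq:row}
(\M_m\y)_a=(1-p)\bigl(\one^T\y+\rho y_a-y_{a-1}-y_{a+1}\bigr).
\end{equation}
The convexity that we need is the discrete Wirtinger inequality~\cite{Sch,FTT}, whose short proof we include.

\begin{lemma}\label{lem:convex}
Let $k\geq2$ and $p_k<p<1$. If $\x$ is a weight vector with $\M_k\x=g\one$, then $g_k(p)=g$, and $\x$ is the only optimal vector.
\end{lemma}

\begin{proof}
Let $\w\in\mathbb R^k$ be nonzero with $\one^T\w=0$. Append a zero coordinate and regard $\w$ as a vector on the cycle $C_{k+1}$. The adjacency eigenvalues of this cycle are $2\cos\frac{2\pi j}{k+1}$ for $0\leq j\leq k$, and $j=0$ corresponds to the eigenvector $\one$. Therefore
$$2\sum_{a=1}^{k-1}w_aw_{a+1}\leq2\cos\Bigl(\frac{2\pi}{k+1}\Bigr)\|\w\|^2<\rho\|\w\|^2.$$
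By \eqref{eq:row}, this says that $\w^T\M_k\w>0$. Now apply \eqref{eq:shift}.
\end{proof}

The substitution $\rho=2\cos\theta$ and the sine vector in the next proof are taken from~\cite{KM}. A similar use of eigenvectors appears in~\cite{MR}.

\begin{lemma}\label{lem:path}
Let $k\geq2$ and $p\in(p_k,p_{k+1}]$. Then $g_k(p)$ is given by \eqref{eq:gk}, is less than $1-p$, and is at most $g_m(p)$ for every $m\geq2$.
\end{lemma}

\begin{proof}
We have $\rho=2\cos\theta$ with $\frac{2\pi}{k+2}\leq\theta<\frac{2\pi}{k+1}$. Let $c=\frac{k+1}{2}$, so that $\frac\pi2<c\theta<\pi$, and define
$$y_a=\cos\bigl((a-c)\theta\bigr)-\cos(c\theta).$$
Then $y_0=y_{k+1}=0$, the entries $y_1,\ldots,y_k$ are positive, and
$$\rho y_a-y_{a-1}-y_{a+1}=(2-\rho)\cos(c\theta).$$
Let $S=y_1+\cdots+y_k$. Since $(1-p)(2-\rho)=3-4p$, equation \eqref{eq:row} and Lemma~\ref{lem:convex}, applied to $\x=\y/S$, give
$$g_k(p)=1-p+\frac{(3-4p)\cos(c\theta)}{S}<1-p.$$
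This is \eqref{eq:gk}, because
$$S=\frac{\sin(k\theta/2)}{\sin(\theta/2)}-k\cos(c\theta)=\cot(\theta/2)\sin(c\theta)-(k+1)\cos(c\theta).$$

Suppose that $g_m(p)<g_k(p)$ for some $m$, and take the least such $m$. By \eqref{eq:mono}, we have $m\geq k+1$, and $\kpath{m}$ is $p$-core. Define $\w\in\mathbb R^m$ by $w_a=\sin\frac{2\pi a}{k+2}$ for $a\leq k+1$, and $w_a=0$ otherwise. Then $\w\neq{\bf 0}$ and $\one^T\w=0$. Also $w_{a-1}+w_{a+1}=2\cos\bigl(\frac{2\pi}{k+2}\bigr)w_a$ for $1\leq a\leq k+1$, so \eqref{eq:row} gives
$$\w^T\M_m\w=(1-p)\Bigl(\rho-2\cos\frac{2\pi}{k+2}\Bigr)\|\w\|^2\leq0.$$
This contradicts Lemma~\ref{lem:core}(b).
\end{proof}

Lemmas~\ref{lem:inf} and~\ref{lem:path} determine $\ed_{\hcomp}$ on $(0,\frac34)$. To obtain \eqref{eq:rational}, use the vectors below. Each satisfies $\M_k\y=\lambda\one$ and is positive for $p\in(p_k,p_{k+1}]$, so $g_k(p)=\lambda/\one^T\y$ by Lemma~\ref{lem:convex}.
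\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
$k$ & $\y$ & $\lambda$\\ \hline
$2$ & $(1,\,1)$ & $p$\\
$3$ & $(p,\,1,\,p)$ & $p$\\
$4$ & $(2p-1,\,p,\,p,\,2p-1)$ & $-1+3p-p^2$\\
$5$ & $(p^2+p-1,\,2p-1,\,p^2,\,2p-1,\,p^2+p-1)$ & $-2+4p-p^3$\\ \hline
\end{tabular}
\end{center}

Finally, we locate the maximum. Expanding the last two expressions in \eqref{eq:rational} about $\frac23$ gives
\begin{align*}
\ed_{\hcomp}\bigl(\tfrac23-t\bigr)&=\frac5{18}-\frac{t^2}{2-6t}&&\text{for }0\leq t<\tfrac23-p_4=0.048\ldots,\\
\ed_{\hcomp}\bigl(\tfrac23+t\bigr)&=\frac5{18}-\frac t{12}-\frac{3t^2(8+3t)}{4(4+30t+9t^2)}&&\text{for }0<t\leq p_6-\tfrac23=0.025\ldots.
\end{align*}
By concavity, $\ed_{\hcomp}$ increases on $[0,\frac23]$ and decreases on $[\frac23,1]$. Its maximum is $\frac5{18}$, so $\dist(n,\hcomp)\to\frac5{18}$. If $0<\epsilon<0.001$, we may put $t=\sqrt{2\epsilon}$ in the first formula and $t=12\epsilon$ in the second. Both values are less than $\frac5{18}-\epsilon$, and \eqref{eq:each} gives the bounds on $d(G)$.\qed

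\section{Remarks}

\subsection{Other properties with the same edit distance function}
The proof of Theorem~\ref{thm:word} works for any hereditary property that is contained in $\hloc$ and contains all $3$-colorable graphs and all complete graphs. In particular, $\ed_{\hloc}(p)=\min\{p/3,1-p\}$.

\subsection{The density $3/4$}
By \eqref{eq:matrix}, $p=3/4$ is the density at which $\M_{\tG}(p)$ is a multiple of ${\bf J}+2{\bf I}-\A$, and $2$ is the limit of the largest eigenvalues of long paths. This explains why the same number appears in Theorems~\ref{thm:word} and~\ref{thm:comp}. Cox, Martin, and McGinnis~\cite{CMM} had earlier studied the CRGs $\kpath{k}$ at this density, in complementary form, to construct an accumulation point at $1/4$.

\subsection{When $\kpath{k}$ is $p$-core}
The following statement is conjectured in~\cite[Section 6.5]{KM}.

\begin{proposition}
If $k\geq3$ and $p_k<p<1$, then $\kpath{k}$ is $p$-core.
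\end{proposition}

\begin{proof}
By Lemma~\ref{lem:convex} and \eqref{eq:row}, it suffices to find positive $y_1,\ldots,y_k$ such that, with $y_0=y_{k+1}=0$, the quantity $\rho y_a-y_{a-1}-y_{a+1}$ does not depend on $a$. Let $c=\frac{k+1}2$. If $\rho<2$, write $\rho=2\cos\theta$ with $0<\theta<\frac{2\pi}{k+1}$, and take $y_a=\cos((a-c)\theta)-\cos(c\theta)$ as before. If $\rho=2$, take $y_a=a(k+1-a)$. If $\rho=2\cosh\tau$ with $\tau>0$, take $y_a=\cosh(c\tau)-\cosh((a-c)\tau)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} Noga Alon and Uri Stav, What is the furthest graph from a hereditary property? \textit{Random Structures Algorithms} \textbf{33} (2008), 87--104.
\bibitem{AKM} Maria Axenovich, Andr\'e K\'ezdy, and Ryan Martin, On the editing distance of graphs. \textit{J. Graph Theory} \textbf{58} (2008), 123--138.
\bibitem{BM} J\'ozsef Balogh and Ryan Martin, Edit distance and its computation. \textit{Electron. J. Combin.} \textbf{15} (2008), Research Paper 20.
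\bibitem{CMM} Christopher Cox, Ryan R. Martin, and Daniel McGinnis, Accumulation points of the edit distance function. \textit{Discrete Math.} \textbf{345} (2022), Paper No. 112857.
\bibitem{FTT} Ky Fan, Olga Taussky, and John Todd, Discrete analogs of inequalities of Wirtinger. \textit{Monatsh. Math.} \textbf{59} (1955), 73--90.
\bibitem{Gal} Tibor Gallai, Transitiv orientierbare Graphen. \textit{Acta Math. Acad. Sci. Hungar.} \textbf{18} (1967), 25--66.
\bibitem{GKP} Marc Glen, Sergey Kitaev, and Artem Pyatkin, On the representation number of a crown graph. \textit{Discrete Appl. Math.} \textbf{244} (2018), 89--93.
\bibitem{HKP} Magn\'us M. Halld\'orsson, Sergey Kitaev, and Artem Pyatkin, Semi-transitive orientations and word-representable graphs. \textit{Discrete Appl. Math.} \textbf{201} (2016), 164--171.
\bibitem{HHMO} Zion Hefty, Paul Horn, Colby Muir, and Andrew Owens, Word-representation numbers of graphs: Bottlenecks and bounds. \textit{J. Combin. Theory Ser. A} \textbf{223} (2026), Paper No. 106215.
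\bibitem{KM} Sergey Kitaev and Ryan R. Martin, The edit distance of word-representable and comparability graphs. arXiv:2605.18308 (2026).
\bibitem{KP} Sergey Kitaev and Artem Pyatkin, On representable graphs. \textit{J. Autom. Lang. Comb.} \textbf{13} (2008), 45--54.
\bibitem{MT} Edward Marchant and Andrew Thomason, Extremal graphs and multigraphs with two weighted colours. \textit{Fete of combinatorics and computer science}, Bolyai Soc. Math. Stud. \textbf{20} (2010), 239--286.
\bibitem{Mar} Ryan Martin, The edit distance function and symmetrization. \textit{Electron. J. Combin.} \textbf{20} (2013), no. 3, Paper 26.
\bibitem{MR} Ryan R. Martin and Alex W. N. Riasanovsky, On the edit distance function of the random graph. \textit{Combin. Probab. Comput.} \textbf{31} (2022), 345--367.
\bibitem{MS} Theodore S. Motzkin and Ernst G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an. \textit{Canad. J. Math.} \textbf{17} (1965), 533--540.
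\bibitem{Sch} Isaac J. Schoenberg, The finite Fourier series and elementary geometry. \textit{Amer. Math. Monthly} \textbf{57} (1950), 390--404.
\end{thebibliography}

\end{document}
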